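\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,fullpage}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ME}{\textbf{Multiscale-Exploration}}

\title{\textbf{Minor-Free Graphs:\\ Optimal Random Walks for Bipartiteness Testing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

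\begin{abstract}
Czumaj, Monemizadeh, Onak, and Sohler proved that random walks test
\emph{bipartiteness} of planar and minor-free graphs of \emph{arbitrary degree}
with $2^{2^{\poly(1/\eps)}}$ queries. We determine the cost of this method up to a
constant factor: $O(1/\eps)$ random walks of total length $O(1/\eps^2)$ suffice, and
neither bound can be improved. Moreover, no exponent smaller than $2$ can be achieved
on all proper minor-closed classes by testers of any kind. For planar graphs every
tester needs $\Omega(\eps^{-\log_2 3})$ queries.

The upper bound comes from one inequality. If a stationary random walk on a minor-free
graph takes time $\tau$ to close an odd cycle, then the graph can be made bipartite by
deleting an $O(\Ex[\tau^{-1/2}])$ fraction of its edges. The main tool is a smoothness
estimate for random walks on weighted minor-free graphs, which we prove by a
self-improving entropy argument.
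\end{abstract}

\section{Introduction}

A \emph{property tester} reads a small part of a graph and decides whether the graph
has a given property or is $\eps$-far from having it. Bipartiteness is one of the basic
problems of this kind. On bounded-degree graphs with $n$ vertices it requires
$\Omega(\sqrt n)$ queries \cite{GR02}, and the random walk tester of Goldreich and Ron
\cite{GR99} nearly attains this bound. See \cite{KKR04} for general degrees and
\cite{FR26} for a recent sharper analysis.

If the input excludes a fixed minor, the dependence on $n$ disappears, and the question
becomes the dependence on $\eps$. For graphs of \emph{bounded degree}, constant-query
testability is due to Czumaj, Shapira, and Sohler \cite{CSS09}. The partition oracles of
Levi and Ron \cite{LR15} and of Kumar, Seshadhri, and Stolman \cite{KSS21} made the bound
quasi-polynomial and then polynomial in $1/\eps$.

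The closest work to ours is that of Czumaj, Monemizadeh, Onak, and Sohler \cite{CMOS19},
who removed the degree bound. Their algorithm takes $f(\eps)$ random walks of length
$g(\eps)$ from random vertices and rejects if one of them finds an odd cycle. Their
analysis gives $2^{2^{\poly(1/\eps)}}$ queries, and they asked whether a polynomial bound
is possible. Constant-query testability was later extended to subgraph-freeness
\cite{CS19}, to all monotone properties \cite{EN22}, and to subgraph-freeness in classes
of bounded expansion \cite{HKMPV25}. These extensions do not give a polynomial bound for
bipartiteness.

\paragraph{Our contribution.}
We find the optimal dependence on $\eps$ for the random walk method, with no logarithmic
factors and no assumption on the degrees.
\begin{itemize}
\item For every excluded minor, $O(1/\eps)$ random walks of total length $O(1/\eps^2)$
test bipartiteness with one-sided error. The algorithm of \cite{CMOS19}, in which all
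walks have the same length, works with $f(\eps)=O(1/\eps)$ and $g(\eps)=O(1/\eps^2)$
(Theorem~\ref{thm:main}).
\item Both the number of walks and their total length are optimal. Furthermore, for every
$\xi>0$ there is a class of bounded treewidth on which \emph{every} tester, even an
adaptive one with two-sided error, needs $\Omega(\eps^{-2+\xi})$ queries. On planar graphs
every tester needs $\Omega(\eps^{-\log_2 3})$ queries (Section~\ref{sec:lower}).
\end{itemize}
Thus $2$ is the best exponent in a theorem that covers all excluded minors. We do not
determine the best exponent of an arbitrary tester on one fixed class. For planar graphs
it lies between $\log_2 3\approx1.585$ and $2$.

\subsection{Why the usual approaches fall short}

Partition oracles cut the graph into pieces of bounded size. A star shows that this is
impossible when degrees are unbounded. One also cannot fix a short odd cycle and wait
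for the walk to follow it, since the probability of doing so can be arbitrarily small
even for a walk that starts on the cycle \cite{CMOS19}.

A more promising plan is to show that walks from nearby vertices end in nearly the same
distribution. The standard tool is the entropy of the position of the walk (see, e.g.,
\cite{BDKY15}), but one step from the center of a star already has entropy about $\log n$.
We therefore stop the walk at a moment when it reaches a new minimum of a suitable
order. By known bounds on weak coloring numbers, few such minima are possible. The number
of possibilities still grows with the length of the walk, which would cost logarithmic
factors. To avoid them, we order clusters of vertices, and obtain the clusters from a
weaker version of the very estimate that we are proving.

\section{Preliminaries}

\paragraph{Bipartiteness.}
Let $G=(V,E)$ be a simple graph with $n$ vertices and $m\ge1$ edges. We write $\beta(G)$
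for the smallest \emph{fraction} of the edges whose removal leaves a bipartite graph. As
in \cite{CMOS19}, for $\eps\in(0,1)$ we call $G$ \emph{$\eps$-far from bipartite} if
$\beta(G)\,m>\eps n$.

\paragraph{Access model.}
A \emph{tester} for a class of graphs accepts the bipartite members of the class and
rejects the $\eps$-far members, each with probability at least $2/3$. It knows $V$ and may
ask for the degree or the $i$th neighbor of any vertex. Its number of queries must be
bounded independently of $n$. Our algorithm only samples random vertices and random
neighbors.

\paragraph{Random walks.}
Let $P$ be the transition matrix of the simple random walk on $G$, and let
$\pi(x)=\deg(x)/2m$. A walk from an isolated vertex stays there. A walk \emph{finds an
odd cycle} if the edges it traverses contain one. For a non-isolated starting vertex, this
just means that some vertex is visited at two times of different parity. Let
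$\tau\in\{3,4,\dots,\infty\}$ be the number of steps until this happens. The subscripts
$\pi$ and $\mathrm{unif}$ indicate the distribution of the starting vertex.

\paragraph{Notation.}
We fix $h\ge5$, and until Section~\ref{sec:lower} the graph $G$ is $K_h$-minor-free. This
covers every excluded minor, and $h=5$ covers planar graphs. The letter $C$ denotes
positive constants that depend only on $h$ and may change from line to line. For a
nonnegative function $\mu$ on $V$ we put $|\mu|=\sum_x\mu_x$.

A \emph{length function} is a map $\ell:E\to[0,\infty)$. It defines the length
$\ell(\gamma)$ of a walk $\gamma$, the distance $\dist_\ell$, and the closed balls
$\Ball_\ell(x,\rho)$. Diameters are measured with $\dist_\ell$ in the whole graph.

\paragraph{Basic properties of minor-free graphs.}
We rely on four published results.

\begin{fact}[\cite{Mad67}]\label{fact:orient}
The edges of $G$ can be oriented so that all out-degrees are at most $d=d(h)$. In
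particular, $m\le dn$.
\end{fact}

\begin{fact}[Padded decompositions \cite{KPR93,AGGNT19}]\label{fact:padded}
For every length function $\ell$ and every $\Delta>0$ there is a random partition of $V$
into parts of diameter at most $\Delta$ such that, for all $x$ and $\rho\ge0$, the
probability that $\Ball_\ell(x,\rho)$ meets more than one part is at most $C\rho/\Delta$.
\end{fact}

(Edges of length zero are handled by contracting them first.)

\begin{fact}[Shortcut partitions {\cite[Theorem 1.2]{CCLMST24}}]\label{fact:shortcut}
Let $G$ be connected, $\ell$ positive, and $\Delta>0$. Then $V$ has a partition into
connected clusters of diameter at most $\Delta$ with the following property. Let
$\check G$ be the graph obtained by contracting the clusters. If
$\dist_\ell(x,y)\le\Delta$, then the clusters of $x$ and $y$ are joined in $\check G$ by a
path with at most $C$ edges, all of whose clusters meet a shortest $x$--$y$ path of $G$.
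\end{fact}

Given a linear order of the vertices, $y$ is \emph{weakly $r$-reachable} from $x$ if $y$ is
the smallest vertex of some $x$--$y$ path with at most $r$ edges.

\begin{fact}[Weak coloring numbers \cite{HOQRS17}]\label{fact:wcol}
For every $r\ge1$, every $K_h$-minor-free graph has an order in which at most $Cr^{h-1}$
vertices are weakly $r$-reachable from any vertex.
\end{fact}

\section{Algorithm \ME}

Our algorithm differs from that of \cite{CMOS19} only in using many short walks and few
long ones. The constant $C_0=C_0(h)\ge1$ is fixed in Section~\ref{sec:finish}.

\medskip
\noindent\fbox{\begin{minipage}{0.96\linewidth}
\ME$(G,\eps)$:
\begin{itemize}
\item Set $J=\lceil\log_2(2C_0/\eps)\rceil$.
\item For $j=1,\dots,J$, take $5\cdot2^{J-j}$ independent random walks with $4^j+2J$ steps,
each from a uniformly random vertex.
\item \textbf{Reject} if some walk finds an odd cycle, and \textbf{accept} otherwise.
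\end{itemize}
\end{minipage}}
\medskip

\begin{theorem}\label{thm:main}
\ME$(G,\eps)$ takes $O_h(1/\eps)$ walks and makes $O_h(1/\eps^2)$ queries. For every
$K_h$-minor-free graph $G$,
\begin{itemize}
\item it always accepts when $G$ is bipartite, and
\item it rejects with probability at least $0.99$ when $G$ is $\eps$-far from bipartite.
\end{itemize}
These two guarantees also hold for $f(\eps)=5\cdot2^J=O_h(1/\eps)$ walks of the common
length $g(\eps)=4^J+2J=O_h(1/\eps^2)$.
\end{theorem}

We derive Theorem~\ref{thm:main} from the following inequality.

\begin{theorem}\label{thm:ineq}
Every $K_h$-minor-free graph $G$ satisfies $\beta(G)\le C\,\Ex_\pi[\tau^{-1/2}]$.
\end{theorem}

On an odd cycle of length $L$ both sides have order $1/L$.

\subsection{Outline of the analysis}

We measure how uncertain the parity of a walk of mean length $t$ remains once its
endpoints are known. Summing this \emph{ambiguity} over all dyadic $t$ with weights
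$t^{-1/2}$ gives a number $\Phi$, and we prove
\[
\beta(G)\le C\Phi\qquad\text{and}\qquad\Phi\le C\,\Ex_\pi[\tau^{-1/2}].
\]
Both steps use Lemma~\ref{lem:main}. Informally, it says that in a suitable metric with
edges of length $O(1)$ on average, the starting vertex must move by about $\sqrt t$ to
change the outcome of the walk noticeably.

For the first inequality, moving the starting vertex around an odd cycle flips all
parities. If parities are unambiguous, this is a noticeable change. So all odd cycles are
long, and a low-diameter decomposition destroys them cheaply. For the second inequality,
take two walks from the same vertex and let both run somewhat longer. The continuations
end in similar distributions, and the excluded minor forces them to intersect with constant
probability. If the initial parts have ambiguous parity, the resulting closed walk is odd
with constant probability.

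\section{Analysis of the random walk}\label{sec:analysis}

This section contains the whole proof of Theorems~\ref{thm:main} and~\ref{thm:ineq} apart
from Lemma~\ref{lem:main}, which is proved in Section~\ref{sec:mainlemma}. After
multiplication by $m$, both sides of Theorem~\ref{thm:ineq} are additive over components.
So we assume that $G$ is connected and not bipartite, except in Section~\ref{sec:finish}.

\subsection{Networks and the main lemma}

A \emph{network} on $G$ consists of conductances $w_e>0$ and signs $\sigma_e\in\{\pm1\}$ on
the edges, and killing weights $k_x\ge0$ on the vertices with $|k|>0$. Put
$w_x=\sum_yw_{xy}$. The \emph{killed walk} at $x$ moves to $y$ with probability
$w_{xy}/(w_x+k_x)$ and dies with probability $k_x/(w_x+k_x)$. The sign $\sigma(\gamma)$ of a
walk $\gamma$ is the product of the signs of its steps. Define $\omega_x\in\mathbb R^V$ by
\[
\omega_x(z)=\Ex_x\bigl[\sigma(\text{killed walk})\cdot\mathbf 1\{\text{the walk dies at }z\}\bigr],
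\]
so that $\|\omega_x\|_1\le1$.

\begin{definition}
The \emph{discrepancy} of a walk $\gamma$ from $x$ to $y$ is
$\disc(\gamma)=\|\omega_x-\sigma(\gamma)\,\omega_y\|_1$. A length function $\ell$ is
\emph{$\delta$-admissible} if $\ell(\gamma)\ge1$ for every walk $\gamma$ with
$\disc(\gamma)>\delta$. The \emph{energy} of $\ell$ is $\En(\ell)=\sum_ew_e\ell_e^2$.
\end{definition}

Discrepancy is subadditive under concatenation of walks.

\begin{lemma}[Main lemma]\label{lem:main}
For every $\delta\in(0,1]$, every network on $G$ has a $\delta$-admissible length function
of energy at most $C\delta^{-8}|k|$.
\end{lemma}

The odd cycles may occupy a small part of $G$, so we need a local version. For
$A\subseteq V$, let $\varphi_A(x)$ be the probability that the killed walk from $x$ visits
$A$, counting time $0$. Put
\[
\capa(A)=\sum_xk_x\varphi_A(x),\qquad A^+=\{x:\varphi_A(x)\ge1/2\}.
\]

\begin{lemma}\label{lem:local}
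For every network on $G$, every $A\subseteq V$, and every $\delta\in(0,1]$, there is a
length function $\ell$ such that
\begin{itemize}
\item $\ell(\gamma)\ge1$ whenever $\gamma$ starts in $A$ and $\disc(\gamma)>\delta$,
\item $\ell$ vanishes on all edges with no endpoint in $A^+$, and
\item $\En(\ell)\le C\delta^{-8}\capa(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $A\ne\emptyset$. Let
$\mathcal L\varphi(x)=k_x\varphi(x)+\sum_yw_{xy}(\varphi(x)-\varphi(y))$. For any set $U$,
the function $\mathcal L\varphi_U$ is zero outside $U$, is nonnegative on $U$, and has sum
$\capa(U)$. Consequently
\begin{equation}\label{eq:capenergy}
\sum_{xy\in E}w_{xy}(\varphi_A(x)-\varphi_A(y))^2\le
\sum_x\varphi_A(x)\,\mathcal L\varphi_A(x)=\capa(A).
\end{equation}

We apply Doob's transform with $\varphi=\varphi_{A^+}>0$. The new network has the same
signs, $w'_{xy}=w_{xy}\varphi(x)\varphi(y)$, and $k'=\mathcal L\varphi$. The strong Markov
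property gives $\varphi\le2\varphi_A$, so $0<|k'|=\capa(A^+)\le2\capa(A)$. Since
$w'_x+k'_x=\varphi(x)^2(w_x+k_x)$, the probability of a step from $x$ to $y$ gets multiplied
by $\varphi(y)/\varphi(x)$. The new walk dies only in $A^+$. At $z\in A^+$ it dies with
probability $\mathcal L\varphi(z)/(w_z+k_z)$, which is the probability that the old walk
from $z$ never returns to $A^+$. So the new walk from $x\in A^+$ is distributed as the old
walk up to its last visit to $A^+$. Hence
\[
\omega_x=\sum_z\omega'_x(z)\,\nu_z\qquad(x\in A^+),
\]
where $\nu_z$ is defined like $\omega_z$, but conditioned on not returning to $A^+$. As
$\|\nu_z\|_1\le1$, every walk inside $A^+$ has new discrepancy at least its old discrepancy.

Let $\ell'$ be given by Lemma~\ref{lem:main} for the new network. Let $\ell$ be the sum of
two terms: $\ell'$ on the edges inside $A^+$, and $2|\varphi_A(x)-\varphi_A(y)|$ on the
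edges $xy$ that meet $A^+$. Inside $A^+$ we have $w'=w$, so the energy bound follows from
\eqref{eq:capenergy}. Consider a walk from $A$ with discrepancy above $\delta$. If it stays
in $A^+$, the first term gives it length at least $1$. Otherwise $\varphi_A$ drops from $1$
to below $1/2$ by its first exit, and the second term does.
\end{proof}

The next lemma says that a stationary walk moves slowly in a metric of low energy. It is
in the spirit of the Markov type estimates of Ding, Lee, and Peres \cite{DLP13}, which also
use random partitions. For a positive function $\mu$ on $V$, the \emph{$\mu$-chain}
$(X_s)_{s\ge0}$ is the right-continuous Markov chain that jumps from $x$ to $y$ at rate
$w_{xy}/\mu_x$ and is never killed. It is reversible, with stationary distribution
$\mu/|\mu|$.

\begin{lemma}\label{lem:slow}
Let $X$ be a stationary $\mu$-chain, $\ell$ a length function, and $\Delta,t>0$. Put
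$s_0=0$, and let $s_i$ be the first time after $s_{i-1}$ at which $X$ is at distance more
than $\Delta$ from $X_{s_{i-1}}$. The number $I$ of indices $i\ge1$ with $s_i\le t$
satisfies
\[
\Ex I\le\frac{C\,t\,\En(\ell)}{|\mu|\,\Delta^2}.
\]
\end{lemma}

\begin{proof}
Independently of $X$, take the partition of Fact~\ref{fact:padded} and give each part a
random color from $\{0,1\}$. Choose $\rho=\Delta/C$ so that each ball of radius $\rho$ lies
in one part with probability at least $3/4$. Let $U_c$ be the set of $x$ for which
$\Ball_\ell(x,\rho)$ lies in one part, of color $c$. If $\dist_\ell(x,y)>\Delta$, then
$\Pr[x\in U_0,\,y\in U_1]\ge1/8$.

Call a jump of $X$ a \emph{departure} if it starts in $U_0$ and, after it, $X$ is in $U_1$
before it is in $U_0$ again. If $X_{s_{i-1}}\in U_0$ and $X_{s_i}\in U_1$, there is a
departure in $(s_{i-1},s_i]$. So $\Ex I$ is at most $8$ times the expected number of
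departures in $[0,t]$.

Fix nonempty $U_0,U_1$, and let $v(y)$ be the probability of reaching $U_1$ before $U_0$
from $y$. The expected number of departures in $[0,t]$ is
\[
\frac t{|\mu|}\sum_{x\in U_0}\sum_yw_{xy}v(y)=\frac t{|\mu|}\sum_{xy\in E}w_{xy}(v(x)-v(y))^2,
\]
because $v$ is harmonic outside $U_0\cup U_1$. By Dirichlet's principle, $v$ minimizes the
last sum among functions equal to $0$ on $U_0$ and $1$ on $U_1$. One such function is
$\min\{1,\dist_\ell(\cdot,U_0)/\rho\}$, so the sum is at most $\En(\ell)/\rho^2$.
\end{proof}

\subsection{Ambiguity of parity}

In this and the next two subsections, $t$ ranges over $\{2^i:i\in\mathbb Z\}$. A
\emph{$t$-walk} is a simple random walk that stops before each step with probability
$1/(t+1)$. It makes $t$ steps on average. It is the killed walk of the network with
$w_e=1/2m$ and $k=\pi/t$. It is also the $\pi$-chain stopped at an independent exponential
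time of mean $t$. With all signs $+1$, or all signs $-1$, the vectors $\omega_x$ are the
rows of
\[
R_t=(\mathrm{Id}+t(\mathrm{Id}-P))^{-1}\qquad\text{or}\qquad
Q_t=(\mathrm{Id}+t(\mathrm{Id}+P))^{-1},
\]
respectively. Let $R^0_t(x,y)$ and $R^1_t(x,y)$ be the probabilities that a $t$-walk from
$x$ stops at $y$ after an even and an odd number of steps. Then $Q_t=R_t^0-R_t^1$. The
\emph{ambiguity} at $x$ is
\[
a_t(x)=1-\|Q_t(x,\cdot)\|_1=2\sum_y\min\{R^0_t(x,y),R^1_t(x,y)\}.
\]
We put
\[
\bar a_t=\sum_x\pi(x)a_t(x),\qquad A_t=\{x:a_t(x)\ge1/10\},\qquad
\Phi=\sum_t\frac{\bar a_t}{\sqrt t}.
\]
Since $a_t\le\min\{1,2t\}$, the sum $\Phi$ is finite.

\begin{lemma}\label{lem:amb}
\begin{itemize}
\item[(a)] For every $x$ we have $a_{2t}(x)\ge a_t(x)$, and $a_t(x)\to1$ as $t\to\infty$.
\item[(b)] If $s,t\le T$ are powers of two, then a $t$-walk started from $\pi$ visits $A_s$
with probability at most $10\bar a_T$. Hence, for $k=\pi/t$, we have
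$\capa(A_s)\le10\bar a_T/t$ and $\pi(A_s^+)\le20\bar a_T$.
\item[(c)] $\Phi\le15\sum_t\pi(A_t)/\sqrt t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The formula for $Q_t$ gives
\begin{equation}\label{eq:resolvent}
Q_{2t}=\sum_{j\ge1}2^{-j}Q_t^{\,j}.
\end{equation}
Multiplying a row vector by $Q_t$ does not increase its $\ell_1$-norm, so $a_{2t}\ge a_t$.
As $G$ is connected and not bipartite, $\mathrm{Id}+P$ is invertible, and so $Q_t\to0$.

(b) From $Q_T=\frac1{T+1}\mathrm{Id}-\frac T{T+1}PQ_T$ we get $a_T\ge\frac T{T+1}Pa_T$. So
the value of $a_T$ along a $T$-walk, set to $0$ once the walk has stopped, is a nonnegative
supermartingale. Therefore a $T$-walk from $x$ visits $A_T$ with probability at most
$10a_T(x)$. Finally, $A_s\subseteq A_T$, and a $t$-walk can be realized as an initial
segment of a $T$-walk.

(c) Let $|Q_t|$ be the matrix of absolute values of the entries. It is self-adjoint in
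$L^2(\pi)$, and $|Q_t|\mathbf 1=1-a_t$. In \eqref{eq:resolvent}, bound the row norms of all
powers $j\ge2$ by those of $|Q_t|^2$. This gives
\[
1-\bar a_{2t}\le\tfrac12(1-\bar a_t)+\tfrac12\Ex_\pi[(1-a_t)^2],
\qquad\text{that is,}\qquad
3\bar a_t-2\bar a_{2t}\le\Ex_\pi[a_t^2].
\]
Also $\Ex_\pi[a_t^2]\le\bar a_t/10+\pi(A_t)$. Divide by $\sqrt t$ and sum over $t$ to obtain
$(3-2\sqrt2-\frac1{10})\Phi\le\sum_t\pi(A_t)/\sqrt t$. The coefficient exceeds $1/15$.
\end{proof}

\subsection{Low ambiguity gives a bipartition}

\begin{lemma}\label{lem:cut}
$\beta(G)\le C\Phi$.
\end{lemma}

\begin{proof}
For each $t$, apply Lemma~\ref{lem:local} with $k=\pi/t$, all signs $-1$, $A=A_{2t}$, and
$\delta=1$. Call the result $\ell_t$. By Lemma~\ref{lem:amb}(b), its energy is at most
$C\bar a_{2t}/t$, and its support has total conductance at most
$\pi(A_{2t}^+)\le20\bar a_{2t}$. The Cauchy--Schwarz inequality gives
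$\sum_ew_e\ell_t(e)\le C\bar a_{2t}/\sqrt t$. So $\ell=\sum_t\ell_t$ satisfies
$\sum_ew_e\ell_e\le C\Phi$.

Let $\gamma$ be a closed walk from $x$ with an odd number of steps. Since $a_t(x)$
increases from $0$ to $1$, there is $t$ with $x\in A_{2t}\setminus A_t$. In the network for
this $t$ we have $\disc(\gamma)=2(1-a_t(x))>1$. Hence $\ell(\gamma)\ge1$.

We finish with the usual rounding by a low-diameter decomposition \cite{KPR93}. Take the
partition of Fact~\ref{fact:padded} with $\Delta=1/4$. Delete all edges between different
parts and all edges of length more than $1/4$. An edge $e$ is deleted with probability at
most $C\ell_e$, so the expected fraction deleted is at most $C\Phi$. In each part fix a root.
Join every vertex of the part to the root by a walk in $G$ of length at most $1/4$, and color
the vertex by the parity of the number of steps. A remaining monochromatic edge would give an
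odd closed walk of length at most $3/4$. So the remaining graph is bipartite.
\end{proof}

\subsection{High ambiguity gives odd cycles}

We first show that walks with similar final distributions must meet. This is a finite
analogue, for excluded minors, of a result of Benjamini, Curien, and Georgakopoulos
\cite{BCG12} on infinite planar graphs. The idea of building a minor from randomly chosen
paths also appears in the work of Biswal, Lee, and Rao \cite{BLR10}.

\begin{lemma}\label{lem:meet}
Fix $x\in V$ and $T>0$. Let $\nu$ be a probability distribution on
\[
Y_T(x)=\{y:\|R_T(y,\cdot)-R_T(x,\cdot)\|_1\le1/h\}.
\]
Two independent $T$-walks, each started from $\nu$, have a common vertex with probability
at least $1/(4h^4)$.
\end{lemma}

\begin{proof}
Sample $y_1,\dots,y_h$ independently from $\nu$, and let $\eta(z)=\min_iR_T(y_i,z)$. Then
\[
|\eta|\ge1-\sum_i\tfrac12\|R_T(y_i,\cdot)-R_T(x,\cdot)\|_1\ge\tfrac12 .
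\]
Independently for each pair $\{i,j\}$, sample a vertex from $\eta/|\eta|$, and then sample
$T$-walks $\gamma_{ij}$ from $y_i$ and $\gamma_{ji}$ from $y_j$, both conditioned to stop at
that vertex. Given $y_1,\dots,y_h$, the law of $\gamma_{ij}$ is pointwise at most twice the
law of a $T$-walk from $y_i$.

Call $\gamma_{ij}$ and $\gamma_{i'j'}$ \emph{unrelated} if $i\ne i'$ and
$\{i,j\}\ne\{i',j'\}$. Unrelated walks are independent given $y_1,\dots,y_h$. So they meet
with probability at most $4p$, where $p$ is the probability in the statement. There are
fewer than $h^4$ unrelated pairs. It thus suffices to show that some unrelated pair always
meets.

Suppose that none does. Then $y_i\notin\gamma_{ji}$, since $y_i$ lies on $\gamma_{ij'}$ for
a third index $j'$. For $i<j$, cut off $\gamma_{ij}$ just before its first vertex on
$\gamma_{ji}$. After this, the $h$ sets $\bigcup_{j\ne i}V(\gamma_{ij})$ are connected,
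disjoint, and pairwise adjacent. They form a $K_h$ minor, a contradiction.
\end{proof}

\begin{lemma}\label{lem:close}
$\Phi\le C\,\Ex_\pi[\tau^{-1/2}]$.
\end{lemma}

\begin{proof}
Let $D\ge1$ be a power of two, to be chosen at the end; the constants $C$ do not depend on
it. Fix $t$ and put $T=Dt$. Call $x\in A_t$ \emph{steady} if a $t$-walk from $x$ stops outside
$Y_T(x)$ with probability at most $1/40$.

\emph{Vertices that are not steady.}
Apply Lemma~\ref{lem:local} with $k=\pi/T$, all signs $+1$, $A=A_t$, and $\delta=1/h$. By
Lemma~\ref{lem:amb}(b), we get $\ell$ with $\En(\ell)\le C\bar a_T/T$ such that
$\dist_\ell(x,y)\ge1$ whenever $x\in A_t$ and $y\notin Y_T(x)$. Now use Lemma~\ref{lem:slow}
with $\mu=\pi$ and $\Delta=1/2$, and average over the exponential stopping time. The
endpoints of a $t$-walk from $\pi$ are at distance at least $1$ with probability at most
$Ct\En(\ell)$. So the vertices of $A_t$ that are not steady have $\pi$-measure at most
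$C\bar a_{Dt}/D$.

\emph{Steady vertices.}
Let $x$ be steady. Put $\nu(y)=\min\{R^0_t(x,y),R^1_t(x,y)\}$ for $y\in Y_T(x)$, and
$\nu(y)=0$ otherwise. Then $|\nu|\ge\frac1{20}-\frac1{40}=\frac1{40}$. Take two independent
walks from $x$, each consisting of a $t$-walk followed by a $T$-walk. Suppose that the
$t$-walks stop at $y$ and $y'$ and that the $T$-walks meet. The $T$-walks then contain a walk
from $y$ to $y'$, and for a suitable choice of parities the two $t$-walks complete it to an
odd closed walk. The $t$-walks stop at $y,y'$ with any prescribed parities with probability
at least $\nu(y)\nu(y')$. Given $y,y'$, the $T$-walks are independent of these parities. By
Lemma~\ref{lem:meet}, the two walks from $x$ together contain an odd cycle with probability
at least $|\nu|^2/(4h^4)\ge1/C$.

Now draw $x$ from $\pi$. By reversibility, the first walk read backwards and followed by the
second is a stationary walk. Its number of steps $Z$ is independent of the trajectory, and
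$\Ex Z=2t+2T\le4Dt$. By Markov's inequality, the steady vertices have $\pi$-measure at most
\[
C\Pr\nolimits_\pi[\tau\le Z]\le C\,\Ex_\pi\min\{1,4Dt/\tau\}.
\]

\emph{Summing over the scales.}
Two geometric series give $\sum_tt^{-1/2}\min\{1,4Dt/\tau\}\le C\sqrt{D/\tau}$. Also
$\sum_t\bar a_{Dt}/(D\sqrt t)=\Phi/\sqrt D$. By Lemma~\ref{lem:amb}(c),
\[
\Phi\le C\,\Phi/\sqrt D+C\sqrt D\;\Ex_\pi[\tau^{-1/2}].
\]
Choose $D=D(h)$ so that the first term is at most $\Phi/2$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:ineq}}\label{sec:finish}

Lemmas~\ref{lem:cut} and~\ref{lem:close} together prove Theorem~\ref{thm:ineq}. For
Theorem~\ref{thm:main} we still have to replace the stationary starting vertex by a uniform
one. Short walks are used for a similar purpose in \cite{ERR19}. Here $G$ need not be
connected.

\begin{lemma}\label{lem:uniform}
For all integers $s,t\ge1$,
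\[
\frac mn\Pr\nolimits_\pi[\tau\le t]\le C\,2^{-s}+C\Pr\nolimits_{\mathrm{unif}}[\tau\le t+2s].
\]
\end{lemma}

\begin{proof}
Orient $G$ as in Fact~\ref{fact:orient}. Call a vertex \emph{heavy} if its degree is at least
$1024d$, and \emph{light} otherwise. Let $v$ be a function supported on heavy vertices. Using
$2|v(x)v(y)|\le32v(x)^2+v(y)^2/32$ for each arc from $x$ to $y$, we get
\[
\sum_{xy\in E}2|v(x)v(y)|\le\sum_x\Bigl(32d+\frac{\deg(x)}{32}\Bigr)v(x)^2
\le\frac1{16}\sum_x\deg(x)v(x)^2 .
\]
So the restriction of $P$ to the heavy vertices has norm at most $1/16$ in $L^2(\pi)$.

Let $X_0,X_1,\dots$ be a stationary walk, and consider the $s$ pairs $(X_{2i},X_{2i+1})$ with
$0\le i<s$. By the norm bound, any $j$ prescribed pairs consist only of heavy vertices with
probability at most $16^{-j}$. Hence, except with probability $2^s16^{-s/2}=2^{-s}$, the
vertex $X_i$ is light for at least $s/2$ indices $i<2s$. If $X_{2s},\dots,X_{2s+t}$ finds an
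odd cycle, then so do the $t+2s$ steps after each such index. By stationarity,
\[
\Pr\nolimits_\pi[\tau\le t]\le2^{-s}+\frac2s\cdot2s\cdot
\Pr\nolimits_\pi[X_0\text{ is light and }\tau\le t+2s].
\]
The lemma follows, since $m\le dn$ and $\pi(x)\le512d/m$ for light $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are fewer than $5\cdot2^J$ walks, and their total length is
$\sum_{j=1}^J5\cdot2^{J-j}(4^j+2J)=O(4^J)$. A bipartite graph is never rejected.

Let $G$ be $\eps$-far from bipartite, and put $p_j=\Pr_{\mathrm{unif}}[\tau\le4^j+2J]$. By
Theorem~\ref{thm:ineq}, and Lemma~\ref{lem:uniform} with $s=J$,
\[
\eps<\frac mn\beta(G)\le C\,\frac mn\Bigl(2^{-J}+\sum_{j=1}^J2^{1-j}\Pr\nolimits_\pi[\tau\le4^j]\Bigr)
\le C_0\Bigl(2^{-J}+\sum_{j=1}^J2^{-j}p_j\Bigr).
\]
This holds for every $J\ge1$ with a constant $C_0\ge1$ that depends only on $h$, and we use
this constant in the algorithm. Our choice of $J$ then gives $\sum_j2^{J-j}p_j\ge1$. So all
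walks fail with probability at most $\exp(-5\sum_j2^{J-j}p_j)\le e^{-5}<0.01$. The last
assertion of the theorem follows from $p_J\ge\sum_j2^{-j}p_j\ge2^{-J}$.
\end{proof}

\section{Proof of Lemma \ref{lem:main}}\label{sec:mainlemma}

Fix a network on $G$. Of the lemmas above, this section uses only Lemma~\ref{lem:slow}, whose
proof did not involve Lemma~\ref{lem:main}. Our goal is the following reduction, which trades
a constant factor in accuracy for a large gain in energy.

\begin{lemma}\label{lem:reduce}
Let $\delta,\eta\in(0,1)$ and $\Lambda\ge1$. If there is a $\delta$-admissible length function
of energy less than $\Lambda|k|$, then there is an $11\delta$-admissible one of energy at most
\[
\Bigl(6\eta\Lambda+C\eta^{-4}\delta^{-7}\log\frac{2\Lambda}{\eta\delta}\Bigr)|k|.
\]
\end{lemma}

\paragraph{Outline.}
From the given length function we construct vertex labels that determine $\omega_x$ up to sign
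and error $\delta$. From a fixed start, only $\poly(\Lambda/\eta\delta)$ labels can be the
running minimum of a typical trajectory (Lemma~\ref{lem:labels}). A stationary reversible
chain keeps reaching its running minimum (Lemma~\ref{lem:arcsine}). By stopping at such a
moment, we approximate $\omega_x$ by a short signed combination of fixed vectors. An entropy
argument shows that the coefficients vary slowly with $x$, and their variation is the new
length function. On the few vertices where the approximation fails, we keep the old one.

\subsection{Labels and running minima}

Let $\ell$ be a positive length function. A walk is \emph{$p$-short} if its sequence of
vertices splits into at most $p$ consecutive blocks, each lying within distance $1/4$ of its
own first vertex.

\begin{lemma}\label{lem:labels}
For every integer $p\ge1$ there are labels $\lab(x)\in\mathbb N$, a vertex $z_i$ for each
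label $i$, and sets $W(x)\subseteq\mathbb N$ of size at most $Cp^{h-1}$, such that
\begin{itemize}
\item $\dist_\ell(y,z_{\lab(y)})\le1/2$ for every vertex $y$, and
\item if a $p$-short walk from $x$ to $y$ has no label smaller than $\lab(y)$, then
$\lab(y)\in W(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:shortcut} with $\Delta=1/4$, and let the integer $C_1$ be its bound on
the number of edges. The graph $\check G$ is $K_h$-minor-free. Number the clusters in the
order given by Fact~\ref{fact:wcol} for $r=(C_1+1)(p+1)$. Let $W(x)$ be the set of clusters
that are weakly $r$-reachable from the cluster of $x$. Let $\lab(y)$ be the smallest cluster
that meets $\Ball_\ell(y,1/4)$, and let $z_i$ be any vertex of cluster $i$. The first property
is immediate.

If $\dist_\ell(v,v')\le1/4$, then the clusters of $v$ and $v'$ are joined by a path with at
most $C_1$ edges whose clusters all meet $\Ball_\ell(v,1/4)$. All these clusters are numbered
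at least $\lab(v)$. Given a walk as in the second property, apply this to the first and last
vertex of each block. Apply it once more to $y$ and a vertex of cluster $\lab(y)$ in
$\Ball_\ell(y,1/4)$. Consecutive blocks are joined by an edge of $G$. We obtain a walk in
$\check G$ with at most $r$ edges, from the cluster of $x$ to cluster $\lab(y)$, that visits
no smaller cluster.
\end{proof}

The next lemma is an arcsine-type bound that needs nothing but reversibility.

\begin{lemma}\label{lem:arcsine}
Let $X$ be a stationary $\mu$-chain, $v$ a real function on $V$, and $0\le s<t$. Then
\[
\Pr\Bigl[\min_{[0,s]}v(X)<\min_{[s,t]}v(X)\Bigr]\le4\sqrt{s/t}.
\]
\end{lemma}

\begin{proof}
Extend $X$ to all real times. Fix an integer $N$ and let $Y_j=X_{jt/N}$. Let $U_j$ be
independent uniform variables on $[0,1]$, and compare the pairs $Z_j=(v(Y_j),U_j)$
lexicographically. Put
\[
e_j=\Pr[Z_0<Z_i\text{ for }1\le i\le j\mid Y_0,U_0].
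\]
Given $(Y_0,U_0)$, the past and the future are independent and identically distributed. So
$\Ex e_j^2$ is the probability that $Z_0$ is the smallest of $Z_{-j},\dots,Z_j$. Among any
$j+1$ consecutive indices, at most one is the smallest within distance $j$ of itself. By
stationarity, $\Ex e_j^2\le1/(j+1)$. Hence $Z_j$ is the smallest of $Z_0,\dots,Z_N$ with
probability
\[
\Ex[e_je_{N-j}]\le\bigl((j+1)(N-j+1)\bigr)^{-1/2}.
\]
The chain stays in each visited state for a positive time. So on the event in the statement,
the index of this smallest element is at most $sN/t$ for all large $N$. Sum over these
indices and let $N\to\infty$. By Fatou's lemma, the probability of the event is at most
$\int_0^{s/t}(z(1-z))^{-1/2}dz=2\arcsin\sqrt{s/t}\le4\sqrt{s/t}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:reduce}}

Let $\ell$ be $\delta$-admissible with $\En(\ell)<\Lambda|k|$. After increasing it slightly,
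we may assume that it is positive. Let $X$ be the $\mu$-chain for
\begin{equation}\label{eq:mu}
\mu_x=k_x+\frac{|k|}n+\frac1{2\Lambda}\sum_yw_{xy}\ell_{xy}^2 .
\end{equation}
Then $|k|\le|\mu|\le3|k|$ and $\En(\ell)\le\Lambda|\mu|$. We use three time scales,
\[
t_2=\delta/4,\qquad t_1=(\eta\delta/12)^2\,t_2,\qquad t_0=(\eta\delta/12)^2\,t_1 .
\]
By Lemma~\ref{lem:slow} with $\Delta=1/4$ and Markov's inequality, there is an integer
$p\le C\Lambda/(\eta\delta)$ such that the stationary trajectory on $[0,t_0+t_2]$ is $p$-short
with probability at least $1-\eta\delta/3$. Apply Lemma~\ref{lem:labels} with this $p$. Let
$N=\max_x|W(x)|$ and $\theta=\delta/N$, so that
\begin{equation}\label{eq:theta}
\log(1+1/\theta)\le C\log\frac{2\Lambda}{\eta\delta}.
\end{equation}
For each $y$, fix a walk of length at most $1/2$ from $y$ to $z_{\lab(y)}$, and let $\chi(y)$
be its sign. By admissibility,
\begin{equation}\label{eq:rep}
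\|\omega_y-\chi(y)\,\omega_{z_{\lab(y)}}\|_1\le\delta .
\end{equation}

\paragraph{Stopping the chain.}
For $r\in[0,t_0]$, let $T_r$ be the first time $s\in[r+t_1,r+t_2]$ with
\[
\lab(X_s)\le\min_{[r,r+t_1]}\lab(X).
\]
If there is no such time, let $T_r=r+t_2$. Let $S_s$ be the sign of the trajectory up to time
$s$. Define a vector $u_r(x)$, indexed by the labels, by
\[
u_r(x)_i=\Ex_x\bigl[S_{T_r}\,\chi(X_{T_r})\cdot\mathbf 1\{\lab(X_{T_r})=i\}\bigr].
\]
Clearly $\|u_r(x)\|_1\le1$. Let $\Theta(z)=\sgn(z)\max\{|z|-\theta,0\}$, applied to vectors
coordinatewise. Our approximation of $\omega_x$ is
\[
\widetilde\omega_{r,x}=\sum_i\Theta(u_r(x)_i)\,\omega_{z_i}.
\]

\begin{claim}\label{cl:approx}
For every $r\in[0,t_0]$ there is a set $V_r$ with $\mu(V_r)\le\eta|\mu|$ such that
$\|\widetilde\omega_{r,x}-\omega_x\|_1\le4\delta$ for all $x\notin V_r$.
\end{claim}

\begin{proof}
Start $X$ from its stationary distribution. By Lemma~\ref{lem:arcsine}, each of the events
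\[
\min_{[r,r+t_1]}\lab(X)\le\min_{[0,r]}\lab(X)\qquad\text{and}\qquad
\min_{[r+t_1,r+t_2]}\lab(X)\le\min_{[r,r+t_1]}\lab(X)
\]
fails with probability at most $\eta\delta/3$. If both hold, then $\lab(X_{T_r})$ is the
smallest label seen during $[0,T_r]$. If the trajectory is also $p$-short, then this label
lies in $W(X_0)$. Therefore $\Pr[\lab(X_{T_r})\notin W(X_0)]\le\eta\delta$. By Markov's
inequality, the set
\[
V_r=\{x:\Pr\nolimits_x[\lab(X_{T_r})\notin W(x)]>\delta\}
\]
has $\mu(V_r)\le\eta|\mu|$. For $x\notin V_r$,
\begin{equation}\label{eq:thresh}
\|u_r(x)-\Theta u_r(x)\|_1=\sum_i\min\{|u_r(x)_i|,\theta\}\le N\theta+\delta=2\delta .
\end{equation}

The killed walk is obtained by killing $X$ at rate $k_y/\mu_y\le1$ while it is at $y$. Since
$T_r\le\delta/2$, it dies by time $T_r$ with probability at most $\delta/2$. The strong Markov
property at $T_r$ gives $\|\omega_x-\Ex_x[S_{T_r}\omega_{X_{T_r}}]\|_1\le\delta$. With
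\eqref{eq:rep}, this yields $\|\omega_x-\sum_iu_r(x)_i\,\omega_{z_i}\|_1\le2\delta$. Adding
\eqref{eq:thresh} proves the claim.
\end{proof}

\begin{claim}\label{cl:smooth}
There is $r\in[0,t_0]$ such that
\[
\sum_{xy\in E}w_{xy}\,\|\widetilde\omega_{r,x}-\sigma_{xy}\widetilde\omega_{r,y}\|_1^2
\le\frac{4|\mu|\log(1+1/\theta)}{t_0}.
\]
\end{claim}

\begin{proof}
The time $T_r$ is obtained by applying the rule for $T_0$ to the chain from time $r$ on. Hence
$u_r(x)=\Ex_x[S_r\,u_0(X_r)]$, and
\[
\mu_x\,\frac{d}{dr}u_r(x)=\sum_yw_{xy}\bigl(\sigma_{xy}u_r(y)-u_r(x)\bigr).
\]
Let $\psi$ be the even function with $\psi(0)=\psi'(0)=0$ and $\psi''(z)=1/(|z|+\theta)$. For
$|z|\le1$ we have $0\le\psi(z)\le|z|\log(1+1/\theta)$. So the entropy-like potential
\[
\Psi(r)=\sum_x\mu_x\sum_i\psi(u_r(x)_i)
\]
lies between $0$ and $|\mu|\log(1+1/\theta)$. Fix $r\in[0,t_0]$ with
$-\Psi'(r)\le|\mu|\log(1+1/\theta)/t_0$.

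For an edge $xy$, write $b=u_r(x)$, $c=\sigma_{xy}u_r(y)$, and $M_i=\max\{|b_i|,|c_i|\}$. Since
$\psi'$ is odd,
\[
-\Psi'(r)=\sum_{xy\in E}w_{xy}\sum_i(b_i-c_i)\bigl(\psi'(b_i)-\psi'(c_i)\bigr)
\ge\sum_{xy\in E}w_{xy}\sum_i\frac{(b_i-c_i)^2}{M_i+\theta}.
\]
The function $\Theta$ is odd and $1$-Lipschitz, and it vanishes on $[-\theta,\theta]$. By the
Cauchy--Schwarz inequality,
\[
\|\widetilde\omega_{r,x}-\sigma_{xy}\widetilde\omega_{r,y}\|_1^2
\le\Bigl(\sum_{i:M_i>\theta}|b_i-c_i|\Bigr)^2
\le\sum_{i:M_i>\theta}(M_i+\theta)\cdot\sum_i\frac{(b_i-c_i)^2}{M_i+\theta}.
\]
The first factor on the right is at most $2\sum_iM_i\le4$, and the claim follows.
\end{proof}

\paragraph{The new length function.}
Take $r$ from Claim~\ref{cl:smooth} and $V_r$ from Claim~\ref{cl:approx}. Define
\[
\ell'_{xy}=\max\Bigl\{\ell_{xy}\cdot\mathbf 1\{x\in V_r\text{ or }y\in V_r\},\;
\delta^{-1}\|\widetilde\omega_{r,x}-\sigma_{xy}\widetilde\omega_{r,y}\|_1\Bigr\}.
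\]
By \eqref{eq:mu}, the first term has energy at most $2\Lambda\mu(V_r)\le6\eta\Lambda|k|$. Since
$t_0$ is a constant multiple of $\eta^4\delta^5$, Claim~\ref{cl:smooth} and \eqref{eq:theta}
bound the energy of the second term by
$C\eta^{-4}\delta^{-7}\log(2\Lambda/(\eta\delta))\,|k|$.

It remains to show that $\ell'(\gamma)<1$ implies $\disc(\gamma)\le11\delta$. If all vertices
of $\gamma$ are in $V_r$, then $\ell(\gamma)<1$, and so $\disc(\gamma)\le\delta$. Otherwise,
split $\gamma$ into $\gamma_1,\gamma_2,\gamma_3$ at its first vertex $x$ and its last vertex
$y$ outside $V_r$. All edges of $\gamma_1$ and $\gamma_3$ meet $V_r$, so each of these two
walks has discrepancy at most $\delta$. The second term of $\ell'$ gives
$\|\widetilde\omega_{r,x}-\sigma(\gamma_2)\widetilde\omega_{r,y}\|_1\le\delta$. By
Claim~\ref{cl:approx}, $\disc(\gamma_2)\le4\delta+\delta+4\delta$. The total is at most
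$11\delta$, which proves Lemma~\ref{lem:reduce}. \qed

\subsection{Completing the proof of Lemma \ref{lem:main}}

Let $K(\delta)$ be the infimum of $\En(\ell)/|k|$ over all $\delta$-admissible $\ell$, and let
$K^*=\sup_{\delta>0}\delta^8K(\delta)$. The function $\ell\equiv1$ is admissible for every
$\delta$, and $K(\delta)=0$ for $\delta\ge2$. So $K^*$ is finite, although at this point it
could depend on the network.

For $0<\delta<2/11$, apply Lemma~\ref{lem:reduce} with $\Lambda=(K^*+1)\delta^{-8}$ and
$\eta=11^{-8}/12$. We get
\[
(11\delta)^8K(11\delta)\le\frac{K^*+1}2+C\delta\log\frac{2(K^*+1)}{\eta\delta^9}
\le\frac{K^*+1}2+C\log(K^*+2).
\]
The supremum of the left side is $K^*$. Hence $K^*\le1+C\log(K^*+2)$, which bounds $K^*$ in
terms of $h$ alone. \qed

\section{Lower bounds}\label{sec:lower}

Consider first any algorithm that takes walks of prescribed lengths from uniformly random
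vertices and rejects when one of them finds an odd cycle. Let the input consist of
$\lfloor\eps n\rfloor+1$ disjoint triangles and a path on the other vertices. Then
$\Omega(1/\eps)$ walks are needed. Next let the input consist of disjoint cycles whose length
$L$ is the largest odd number below $1/\eps$. A walk with $t$ steps finds a cycle only if its
net displacement reaches $L/2$ in absolute value. By Kolmogorov's inequality, this has
probability at most $4t/L^2$. So the total length must be $\Omega(1/\eps^2)$. Both bounds for
\ME{} are therefore optimal, already on planar graphs.

An adaptive tester can simply follow a cycle. We now show that vertices of high degree take
away almost all of this advantage.

\begin{theorem}\label{thm:lower}
The following bounds hold for adaptive testers with two-sided error that use degree and
neighbor queries.
\begin{itemize}
\item For every $\xi>0$ there is $\kappa$ such that testing bipartiteness on graphs of
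treewidth at most $\kappa$ requires $\Omega_\xi(\eps^{-2+\xi})$ queries.
\item Testing bipartiteness on graphs of treewidth at most $2$, and hence on planar graphs,
requires $\Omega(\eps^{-\log_2 3})$ queries.
\end{itemize}
\end{theorem}

Graphs of treewidth at most $\kappa$ are $K_{\kappa+2}$-minor-free. We build the hard instances
by recursive edge replacement, as in the diamond graphs from the theory of metric embeddings
\cite{NR03}.

\subsection{A crossing game}

A \emph{base of length $b\ge2$} is a connected multigraph $B$ with two terminals and three
properties. Its edge set is a disjoint union of paths with $b$ edges between the terminals.
Some automorphism exchanges the terminals. All \emph{inner} (non-terminal) vertices have the
same degree.

In the \emph{crossing game} on $B$, the inner vertices carry uniformly random distinct names.
A \emph{move} at a vertex reveals the other end of a uniformly random incident edge: the
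player learns its name, or which terminal it is. The first move is at a given terminal. Each
later move is at a revealed inner vertex of the player's choice. The player may be randomized
and may stop at any time, even before the first move. The player wins by revealing the other
terminal. We call $B$ \emph{$\lambda$-hard} if every player satisfies
\[
\Pr[\text{win}]\le\lambda\cdot\Ex[\text{number of moves}].
\]

\begin{lemma}\label{lem:base}
The path with two edges is $\frac13$-hard. For every large even $b$, there is a base of length
$b$ that is $O(b^{-2}\log b)$-hard.
\end{lemma}

\begin{proof}
We may assume that the player stops after winning. On the path, the first move is made with
probability at least $\Pr[\text{win}]$. Each later move wins with probability $1/2$, so the
expected number of later moves is $2\Pr[\text{win}]$.

For the second base, take layers $1,\dots,b-1$ with $b^6$ vertices each, and join consecutive
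layers completely. The terminals form layers $0$ and $b$. Each terminal is joined to each
vertex of the adjacent layer by $b^6$ parallel edges. Every inner vertex has $b^6$ edges up
and $b^6$ edges down, so this is a base of length $b$.

Let $N=\lfloor b^2/(100\ln b)\rfloor$. Condition on the first move being made, and consider the
first $N$ moves. Except with probability $N^2/b^6\le b^{-2}$, no inner vertex is revealed
twice. Up to this error, the game can be coupled with a game on a tree. There the first move
creates a node of height $1$. Each later move creates a child of the chosen node, whose height
differs by an independent random sign. The player learns only whether the new height is $0$,
$b$, or neither.

A win requires a node of height $b/2$ with a descendant of height $b$. Condition on the history
up to the creation of the $i$th node $v$, and suppose that $v$ has height $b/2$. Modify the
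game by answering ``neither'' for all descendants of $v$. This changes nothing until a
descendant of height $0$ or $b$ has been created. In the modified game, the shape of the
subtree of $v$ is independent of the signs in it. By Hoeffding's inequality and a union bound,
such a descendant appears with probability at most $2N\exp(-b^2/(8N))\le2Nb^{-12}$. Summing
over $i\le N$ gives at most $b^{-2}$. Removing the conditioning, we conclude that
\[
\Pr[\text{win}]\le\Pr[\text{more than $N$ moves}]+2b^{-2}\Pr[\text{at least one move}]
\le\Bigl(\frac1N+\frac2{b^2}\Bigr)\Ex[\text{number of moves}].\qedhere
\]
\end{proof}

\subsection{The recursive construction}

\begin{lemma}\label{lem:recursion}
Let $B$ be a $\lambda$-hard base of length $b$, let $r\ge1$, and let $\eps\le1/(4b^r+3)$. Every
tester for graphs of treewidth at most $|V(B)|-1$ needs at least $\lambda^{-r}/3$ queries.
\end{lemma}

\begin{proof}
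Let $q$ bound the number of queries, and let $M$ be an integer much larger than $q$.

\emph{The instances.}
A \emph{gadget of level $0$} is an edge. A \emph{gadget of level $i+1$} is obtained from $B$ by
replacing each edge with $M$ parallel gadgets of level $i$. All gadgets are symmetric in their
two terminals. Take three vertices $z_0,z_1,z_2$. Join $z_0$ to $z_1$, and $z_1$ to $z_2$, by
$M$ parallel gadgets of level $r$. Each of these two bundles is an edge-disjoint union of
$p\ge M$ paths with $b^r$ edges. Add $p$ parallel \emph{closing edges} between $z_2$ and
$z_0$. Let $G_0$ be the simple graph obtained by subdividing each closing edge twice and every
other edge once.

The graph $G_0$ is an edge-disjoint union of $p$ cycles of odd length $L=4b^r+3$, and it has
fewer than $pL$ vertices. So the disjoint union of $2M$ copies of $G_0$ is $\eps$-far from
bipartite. This is our negative instance. The positive instance consists of $M$ copies of the
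bipartite double cover of $G_0$, which is a ring of six bundles instead of three. Both
instances have treewidth at most $|V(B)|-1$: use one bag for each copy of $B$, and bags of
size three for the rings and the subdivided edges. Both are two-fold covers of the union of
$M$ copies of $G_0$. We name the vertices and order the adjacency lists at random.

\emph{An idealized exploration.}
We follow the projection of the execution to the $M$ copies of $G_0$. We may assume that no
query is repeated. Whenever the tester meets a subdivision vertex, we show it the whole
subdivided edge, including both ends. Up to an error $O(q^2/M)$ in total variation, the
exploration obeys two rules.
\begin{itemize}
\item A query about a name not seen before \emph{starts} at a uniformly random vertex in an
untouched copy of $G_0$.
\item Let $v$ be an inner vertex of the copy of $B$ that underlies a gadget of level $i+1$. A
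neighbor query at $v$ selects a uniformly random edge of $B$ at $v$. It then selects an
\emph{untouched} gadget of level $i$ on that edge, and shows a uniformly random edge of this
gadget at $v$. Likewise, a query at $z_0$, $z_1$, or $z_2$ selects a bundle in proportion to
its degree there, and then an untouched gadget of level $r$ or an untouched closing edge.
\end{itemize}
Indeed, each query chooses among at least $M$ equivalent objects, of which at most $q$ have
been touched. From now on we assume these rules.

The part shown in each copy of $G_0$ is connected. As long as it is bipartite, it lifts
isomorphically to both instances, and the tester has the same view in both. An odd cycle of
$G_0$ uses exactly one closing edge, and so it runs through two gadgets of level $r$.

Call a gadget \emph{ordinary} if the start is not one of its non-terminal vertices, subdivision
vertices included. An ordinary gadget is entered at most once, by a query at one of its
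terminals. It is \emph{crossed} when one of its edges at the other terminal is shown. Let $N_i$
be the number of crossed ordinary gadgets of level $i$. Of the two gadgets on an odd cycle, at
least one is ordinary. The acceptance probabilities on the two instances differ by at least
$1/3$, so
\begin{equation}\label{eq:adv}
1/3\le\Ex N_r+O(q^2/M).
\end{equation}
Here $N_r$ refers to the idealized exploration of the copies of $G_0$, in which each newly
shown vertex gets a random unused name.

\emph{The recursion.}
We claim that $\Ex N_{i+1}\le\lambda\,\Ex N_i$. Let $F$ be the $j$th ordinary gadget of level
$i+1$ to be entered, if there is one. One gadget of level $i$ in $F$ is entered together with
$F$. All others are entered from inner vertices of the copy of $B$ underlying $F$. Each of
them lies on a uniformly random edge of $B$ at its entry vertex. By the symmetry of gadgets,
the view of the tester does not depend on this edge until the gadget is crossed. We may
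therefore postpone choosing the edge until that moment.

The crossings of level-$i$ gadgets in $F$ are now exactly the moves of a player in the crossing
game on $B$. This player simulates the tester and all other random choices. It can answer
degree queries because all inner vertices of $B$ have the same degree. It wins exactly when
$F$ is crossed, and it makes no move if $F$ does not exist. So the probability that $F$ is
crossed is at most $\lambda$ times the expected number of crossed level-$i$ gadgets in $F$.
These gadgets are ordinary, and summing over $j$ proves the claim.

Since $N_0\le q$, we get $\Ex N_r\le\lambda^rq$. Substitute this in \eqref{eq:adv} and let
$M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a base $B$, and take the largest $r$ with $4b^r+3\le1/\eps$. Lemma~\ref{lem:recursion}
gives the lower bound $\Omega_B(\eps^{-\log_b(1/\lambda)})$. For the two bases of
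Lemma~\ref{lem:base}, the exponent $\log_b(1/\lambda)$ is $\log_23$ and
$2-O(\log\log b/\log b)$, respectively.
\end{proof}

\section{Conclusions}

Random walks test bipartiteness of planar and minor-free graphs with $\Theta(1/\eps^2)$ steps,
whatever the degrees are, and no tester has a smaller exponent for all excluded minors. Our
constants are large, and we have not tracked their dependence on $h$.

The treewidth in Theorem~\ref{thm:lower} grows as the exponent approaches $2$. This leaves the
following question.
\begin{center}
Can an adaptive tester for planar graphs use $O(\eps^{-2+c})$ queries for some $c>0$?
\end{center}
By Theorem~\ref{thm:lower}, any such $c$ is at most $2-\log_23$.

\end{document}
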